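\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wt}{\widetilde}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Automorphisms of surfaces of general type in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the question of whether the number of automorphisms of a minimal surface $S$ of general type in characteristic $p>0$ is bounded by a polynomial in $K_S^2$.

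The answer depends on whether $S$ is uniruled. If it is not, then there is such a bound, independent of $p$. More generally, a non-uniruled projective variety of dimension $n$ and degree $d$ has at most $d^{\,c(n)}$ linear automorphisms. On the other hand, for every $p$ there are uniruled surfaces of general type whose automorphism groups grow exponentially in a power of $K_S^2$. Hence there is no polynomial bound in general, in any positive characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A {\em variety} in this paper is reduced, irreducible and projective over an algebraically closed field $k$ of characteristic $p>0$, and a {\em surface} is a smooth variety of dimension $2$. A variety $X$ of dimension $n$ is {\em uniruled} if its function field $k(X)$ embeds over $k$ in a rational function field $E(T)$, where $E$ has transcendence degree $n-1$ over $k$. No separability is required, and so a surface of general type can be uniruled.

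If $S$ is a minimal surface of general type, then every birational self-map of $S$ is an automorphism, and the group $\Aut(S)$ is finite \cite{bad,mdlm}. We regard it as an abstract group, and compare its order with the self-intersection number $K_S^2$ of the canonical class.

The model for such a comparison is the Hurwitz bound $84(g-1)$ for complex curves of genus $g\ge 2$. For complex surfaces, bounds polynomial in $K_S^2$ were found by Huckleberry and Sauer \cite{hs} and by Corti \cite{corti}, and the sharp bound $42^2K_S^2$ is due to Xiao \cite{xiao}. In higher dimensions there are the polynomial bounds of Szab\'o \cite{szabo}, and the linear bound in characteristic zero of Hacon, McKernan and Xu \cite{hmx}.

In characteristic $p$ the Hurwitz bound fails, but Stichtenoth \cite{sti} showed that a curve of genus $g\ge 2$ still has only $O(g^4)$ automorphisms. It is natural to ask whether $|\Aut(S)|$ is likewise bounded by a polynomial in $K_S^2$. A bound of this kind for $p$-subgroups was stated by Ballico \cite{bal}. Recently Zhong \cite{zh1,zh2} has obtained bounds for certain fibred surfaces and for surfaces with negative second Chern class, and in \cite{zh2} he records the general question as open. We answer it here.

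Our approach comes from the work of Conder, Gill and \v{S}ir\'a\v{n} \cite{cgs} on regular maps with Euler characteristic $-r^d$. For such a map, of type $\{m,n\}$ and with group $G$, Euler's formula shows that $r$ is the only odd prime that can divide $|G|/\lcm(m,n)$. So at the other odd primes the order of $G$ is governed by the orders of its elements. The Fitting subgroup and information about simple groups then determine $G$ up to a normal $r$-subgroup. We prove an analogue of this divisibility in every dimension (Proposition~\ref{p:div}), and use the Fitting subgroup and simple groups to bound the element orders that occur in it. Again one prime is left over, namely $p$. It needs a separate argument, and it is there that uniruled and non-uniruled varieties behave differently.

For a variety $X\subset\PP^N$ lying in no hyperplane, let $\Lin(X)$ be the group of all elements of $\PGL_{N+1}(k)$ that preserve $X$. Our two main results are as follows.

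\begin{thm}\label{t:main}
For every $n\ge 1$ there is a constant $c(n)$, independent of $k$ and $p$, such that every non-uniruled variety $X\subset \PP^N$ of dimension $n$ and degree $d$, lying in no hyperplane, satisfies $|\Lin(X)|\le d^{\,c(n)}$.
\end{thm}

\begin{thm}\label{t:examples}
Let $q\ge 4$ be a power of $p$, and let $m\ge 2$. Then there is a uniruled minimal surface $S$ of general type over $k$ such that $K_S^2\le 8q^{m+1}$ and $\Aut(S)$ contains an elementary abelian $p$-group of order $q^{2^m}$.
\end{thm}

Together these give the answer for surfaces. Let $a_k(x)$ be the largest value of $|\Aut(S)|$ among minimal surfaces of general type over $k$ with $K_S^2\le x$.

\begin{cor}\label{c:main}
\begin{enumerate}
\item[{\rm (a)}] There is an absolute constant $c$ such that $|\Aut(S)|\le (25K_S^2)^c$ for every minimal surface $S$ of general type that is not uniruled.
\item[{\rm (b)}] Let $q$ be the least power of $p$ with $q\ge 4$, and let $\alpha=\log 2/\log q$. Then for $x\ge 8q^3$,
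\[ \tfrac14 (x/8)^{\alpha}\log q\ \le\ \log a_k(x)\ \le\ (25x+2)^2\log (25x). \]
In particular, $|\Aut(S)|$ is not bounded by any polynomial in $K_S^2$, even when $p$ is fixed.
\end{enumerate}
\end{cor}

Theorem~\ref{t:examples} also shows that the statement about $p$-subgroups in \cite{bal} cannot hold without an extra hypothesis.

Some ingredients have earlier sources. The plan of bounding special subgroups first, and then appealing to the classification of finite simple groups, was used in \cite{hs,szabo}, and we claim no novelty for the resulting bound on groups of order prime to $p$. The new point in Theorem~\ref{t:main} is that wild automorphisms are allowed. Our treatment of these starts from the same kind of function as Stichtenoth's argument for curves, one on which the group acts by translations. Theorem~\ref{t:examples} rests on a phenomenon discovered by Abramovich and Voloch \cite{av}: regular but non-smooth curves of fixed genus over a function field can have arbitrarily many rational points. The polynomials that provide our points are minimal value set polynomials, of the kind studied by Borges and Concei\c{c}\~ao \cite{bc}.

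Section~\ref{s:structure} contains the divisibility relation and the group theory that we need. Sections~\ref{s:tame} and~\ref{s:wild} deal with nilpotent groups of order prime to $p$ and with $p$-groups, and complete the proof of Theorem~\ref{t:main}. In Section~\ref{s:constructions} we construct the surfaces of Theorem~\ref{t:examples} and deduce Corollary~\ref{c:main}. Section~\ref{s:rem} lists some questions that remain.

\section{Structural theory for groups of linear automorphisms}\label{s:structure}

The following hypothesis is in force until the end of Section~\ref{s:wild}.
\medskip

\noindent {\bf Hypothesis 1:} {\sl The variety $X\subset\PP^N$ has dimension $n\ge 1$ and degree $d$, lies in no hyperplane, and is not uniruled. Also $K=k(X)$ and $G=\Lin(X)$.}
\medskip

Note that $d\ge 2$, and that $G$ acts faithfully on $X$. Moreover $G$ is finite. Indeed, an infinite linear algebraic group contains a copy of $\Ga$ or $\mathbb{G}_m$, and the orbits of this subgroup would make $X$ uniruled.

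Let $V$ be the space of linear forms on $\PP^N$, and let $\wt G$ be the pre-image of $G$ in $\SL(V)$. This is a central extension of $G$ by a cyclic group whose order divides $N+1$ and is prime to $p$. For a finite group $H$ we write $\exp(H)$ for its exponent, and $|H|_p$ and $|H|_{p'}$ for the $p$-part and the $p'$-part of its order.

\subsection{Degrees and divisibility}

We use three standard facts about degrees; see \cite[Chapters 8 and 12]{ful}.
\begin{enumerate}
\item[(D1)] $N+1\le d+n$.
\item[(D2)] If $z_1,\dots,z_j\in K$ are quotients of linear forms with a common denominator, then the closure of the image of $X$ under $(z_1,\dots,z_j)$ has degree at most $d$. If they form a transcendence basis of $K$, then $[K:k(z_1,\dots,z_j)]\le d$.
\item[(D3)] A variety of degree $d$ is the common zero set of forms of degree at most $d$. If forms of degree at most $d$ cut out a closed subset of a variety of dimension $j$ and degree $\delta$, then this subset has at most $\delta d^{\,j}$ isolated points.
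\end{enumerate}

The next proposition plays the part that Euler's formula plays in \cite{cgs}.

\begin{prop}\label{p:div}
The number $|G|_{p'}$ divides $d\,\exp(\wt G)^n$.
\end{prop}

\begin{proof}
Let $H$ be a Sylow $\ell$-subgroup of $\wt G$ for a prime $\ell\ne p$. Let $e$ be its exponent, and let $\overline H$ be its image in $G$, which is a Sylow $\ell$-subgroup of $G$. It is enough to show that $|\overline H|$ divides $e^nd$.

Take a multiple $m$ of $e$ with $m\ge |H|$, and a point $x\in X$ represented by a vector $v$. There is a form $\phi$ of degree $m$ with $\phi(v)=1$ that vanishes at all other points in the $H$-orbit of $x$. The stabiliser $H_x$ multiplies $v$ by $e$-th roots of unity, and so $\sum_{h\in H}\phi(hv)=|H_x|\neq 0$. Hence the $H$-invariant forms of degree $m$ have no common zero on $X$.

It follows that $n+1$ general such forms define a finite morphism $X\to\PP^n$ of degree $m^nd$. This morphism factors through $X/\overline H$, so $|\overline H|$ divides $m^nd$. Applying this with $m=je$ and $m=(j+1)e$ for some large $j$, we find that $|\overline H|$ divides $e^nd$.
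\end{proof}

\subsection{The exponent of a finite group}

The following lemma is the only place where we use the classification of finite simple groups.

\begin{lem}\label{l:exp}
There is an absolute constant $c_0$ such that if all nilpotent subgroups of a finite group $H$ have order at most $b$, then $\exp(H)\le b^{c_0}$.
\end{lem}

\begin{proof}
Let $R$ be the largest soluble normal subgroup of $H$. By a theorem of Gasch\"utz, $R/F(R)$ acts faithfully and completely reducibly on $F(R)/\Phi(R)$, where $F(R)$ and $\Phi(R)$ are the Fitting and Frattini subgroups. The P\'alfy--Wolf theorem then gives $|R:F(R)|\le |F(R)|^{9/4}$; see \cite[Theorems 1.12 and 3.5]{mw}. Thus $|R|\le b^{13/4}$.

Next, every nilpotent subgroup $L/R$ of $H/R$ has order at most $b$. For if $U$ is minimal subject to $L=UR$, then $U\cap R\le\Phi(U)$, and so $U$ is nilpotent.

There is an absolute constant $c_1$ such that every non-abelian finite simple group $\Sigma$ has a non-trivial Sylow subgroup $P$ with $\exp(\Aut(\Sigma))\le |P|^{c_1}$. For groups of Lie type, take $P$ in the defining characteristic and use the inequalities $|\Out(\Sigma)|\le|\Sigma|\le |P|^3$; see \cite[\S5.1]{kl}. For $A_j$ with $j\ge 7$, take a Sylow $2$-subgroup. This has order at least $2^{\lfloor j/2\rfloor-1}$, while $\exp(S_j)=\lcm(1,\dots,j)\le 4^j$. Only finitely many simple groups remain.

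Now let $\Sigma_1\times\dots\times\Sigma_t$ be the socle of $H/R$, and choose such a subgroup $P_i$ in each $\Sigma_i$. Then $P_1\times\dots\times P_t$ is nilpotent, so its order is at most $b$. The group $H/R$ permutes the $t$ factors, and the kernel of this action embeds in $\prod_i\Aut(\Sigma_i)$. Hence
\[ \exp(H/R)\ \le\ 4^t\prod_i|P_i|^{c_1}\ \le\ b^{c_1+2}. \]
As $\exp(H)\le |R|\exp(H/R)$, the lemma follows.
\end{proof}

\section{The case of nilpotent groups of order prime to $p$}\label{s:tame}

In view of Proposition~\ref{p:div} and Lemma~\ref{l:exp}, we need to bound the nilpotent subgroups of $G$. We start with single elements.

\begin{lem}\label{l:cyclic}
If the order of $g\in G$ is prime to $p$, then it is at most $d^{\,n+1}$.
\end{lem}

\begin{proof}
In suitable coordinates $g$ lies in the diagonal torus $D$ of $\PGL_{N+1}(k)$. We identify $D$ with the complement of the coordinate hyperplanes in $\PP^N$. Then $X\cap D$ is dense in $X$, and
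\[ G\cap D\ =\ D\cap\bigcap_{x\in X\cap D}x^{-1}X . \]
Each $x^{-1}X$ has dimension $n$ and degree $d$, and $G\cap D$ is finite. So (D3) gives $|G\cap D|\le d^{\,n+1}$.
\end{proof}

\begin{prop}\label{p:tame}
If $L$ is a nilpotent subgroup of $G$ of order prime to $p$, then
\[ |L|\le (d+n)^{n+1}d^{\,n^2+n+1}. \]
\end{prop}

\begin{proof}
The pre-image of $L$ in $\wt G$ is nilpotent and has order prime to $p$, so its representation on $V$ is monomial. Thus $V$ has a basis $s_0,\dots,s_N$ such that $L$ permutes the lines $ks_i$. We may number the basis so that the functions $x_i=s_i/s_0$ for $1\le i\le n$ form a transcendence basis of $K$.

Let $L_1$ be the subgroup fixing each of the lines $ks_0,\dots,ks_n$. By (D1), its index is at most $(d+n)^{n+1}$. It multiplies each $x_i$ by scalars, which gives a homomorphism $L_1\to (k^*)^n$. The kernel fixes $k(x_1,\dots,x_n)$, so has order at most $d$ by (D2). The image is abelian and can be generated by $n$ elements, so has order at most $d^{\,n(n+1)}$ by Lemma~\ref{l:cyclic}.
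\end{proof}

\section{The case of $p$-groups: proof of Theorem \ref{t:main}}\label{s:wild}

In this section $P$ is a $p$-subgroup of $G$. Our aim is to find a non-constant $P$-invariant function on $X$ whose degree is polynomial in $d$. Its generic fibre will then allow an induction on $n$.

A power series $\lambda\in k[[T]]$ is {\em additive} if $\lambda(T_1+T_2)=\lambda(T_1)+\lambda(T_2)$, or equivalently, if it involves only the monomials $T^{p^e}$. Let $\cA$ be the set of additive polynomials in $k[T]$ with non-zero linear term. This set is closed under composition.

\begin{lem}\label{l:additive}
\begin{enumerate}
\item[{\rm (a)}] If $\lambda\in k[[T]]$ is additive and algebraic over $k(T)$, then $\lambda\circ A$ is a polynomial for some $A\in\cA$.
\item[{\rm (b)}] If $A,B\in\cA$, then $A\circ A_1=B\circ B_1$ for some $A_1,B_1\in\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $Z$ be the irreducible affine plane curve with generic point $(T,\lambda(T))$. The point $(T_1,\lambda(T_1),T_2,\lambda(T_2))$ is generic on $Z\times Z$, so additivity gives $Z+Z\subseteq Z$. Hence $Z$ is a closed connected subgroup of $\Ga^2$ of dimension $1$. There is therefore an isomorphism $\Ga\to Z$, given by a pair $(A,B)$ of additive polynomials.

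Then $(T,\lambda(T))=(A(\tau),B(\tau))$ for some $\tau\in Tk[[T]]$. The first coordinate shows that $A\in\cA$ and that $\tau$ is the compositional inverse of $A$. The second then gives $\lambda\circ A=B$.

For (b), apply (a) to the series $\lambda=B^{-1}\circ A$, and put $B_1=\lambda\circ A_1$.
\end{proof}

\begin{prop}\label{p:invariant}
There is a non-constant $P$-invariant function $u\in K$ that is a quotient of two forms of degree at most $6d^{\,8}$.
\end{prop}

\begin{proof}
The group $P$ lifts to $\wt G$ and acts unipotently on $V$. Choose a basis $s_0,\dots,s_N$ of $V$ such that $gs_i-s_i\in\langle s_0,\dots,s_{i-1}\rangle$ for all $g\in P$ and all $i$, and put $z_i=s_i/s_0$.

Let $h$ be least such that $k(z_1,\dots,z_h)$ has transcendence degree $n$. Put $y=z_h$, and let $F$ be the algebraic closure of $k(z_1,\dots,z_{h-1})$ in $K$. Then $P$ preserves $F$, and $gy-y\in F$ for all $g\in P$. Choose a transcendence basis $x=(x_1,\dots,x_{n-1})$ of $F$ from among $z_1,\dots,z_{h-1}$. By (D2) we have $[K:k(x,y)]\le d$.

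Let $\rho\le d$ be the inseparable degree of $K$ over $k(x,y)$, and put
\[ w_i=z_i^{\,\rho}\qquad\text{and}\qquad W_i=kw_0+\dots+kw_i . \]
Then $gw_i-w_i\in W_{i-1}$ for all $g\in P$, and each $w_i$ is separable over $k(x,y)$.

Let $\Psi_i\in k[x,y,Y]$ be the irreducible polynomial with $\Psi_i(x,y,w_i)=0$. It has degree at most $d$ in $Y$. By (D2) the functions $x,y,z_i$ satisfy an equation of total degree at most $d$. Raising this to the power $\rho$ shows that $\Psi_i$ has total degree at most $d^2$.

Now let $K_s$ be the separable closure of $F(y)$ in $K$. This field is preserved by $P$ and contains every $w_i$. By Hensel's lemma there is a unique $F$-algebra homomorphism
\[ \theta\colon K_s\to K_s[[T]]\qquad\text{with}\qquad \theta(y)=y+T\quad\text{and}\quad\theta(f)\equiv f \bmod T\ \text{ for all } f. \]
Its coefficients are the Hasse derivatives with respect to $y$. Since $gy-y\in F$, uniqueness shows that $\theta$ commutes with every $g\in P$, where $g$ acts on the coefficients of a series.

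For $A\in\cA$ define $\theta_A(f)=\theta(f)(A(T))$, and write $\theta_A(f)=\sum_j D_j^A(f)T^j$. As $A$ is additive and has coefficients in $k$, the operators $D_j^A$ commute with $P$ and satisfy the same rule as the Hasse derivatives, namely
\begin{equation}\label{e:iter}
D_i^AD_j^A=\binom{i+j}{j}D_{i+j}^A .
\end{equation}

We call $f\in K_s$ {\em terminating} if $\theta_A(f)$ is a polynomial in $T$ for some $A\in\cA$. If $A$ has this property then so does $A\circ A_1$, for every $A_1\in\cA$. Hence by Lemma~\ref{l:additive}(b), a single $A$ will serve for any finite set of terminating elements.

Let $\Omega$ be an algebraic closure of $K$, and put $a=d^{\,3}$. The rest of the proof consists of four claims.
\medskip

{\bf Claim 1:} {\sl For $A\in\cA$ and $j\ge 1$, the function $D_j^A(w_i)$ is a quotient of two polynomials of degree at most $2jd^{\,3}$ in $z_1,\dots,z_N$.}
\medskip

{\bf Proof of Claim 1.}
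Put $\Delta=\theta(w_i)-w_i$, and expand the equation $\Psi_i(x,y+T,w_i+\Delta)=0$ as
\[ \psi\Delta+\sum_{2\mu+\nu\ge 2}\psi_{\mu\nu}T^\mu\Delta^\nu=0 . \]
Here $\psi$ and the $\psi_{\mu\nu}$ are polynomials in $x,y,w_i$ of degree at most $d^2$, and $\psi\ne0$ by separability. Substituting $T=\psi^2\tau$ and $\Delta=\psi\delta$ gives
\[ \delta=-\sum_{2\mu+\nu\ge2}\psi_{\mu\nu}\,\psi^{2\mu+\nu-2}\,\tau^\mu\delta^\nu . \]
By induction on $j$, the coefficient $\delta_j$ of $\tau^j$ in $\delta$ is a polynomial in $x,y,w_i$ of degree at most $(2j-1)d^2$.

The coefficient of $T^j$ in $\Delta$ is $\delta_j/\psi^{2j-1}$, and $D_j^A(w_i)$ is a $k$-linear combination of the first $j$ of these coefficients. The claim follows on taking $\psi^{2j-1}$ as a common denominator, because $w_i=z_i^{\,\rho}$ and $\rho\le d$. \hfill$\Box$
\medskip

{\bf Claim 2:} {\sl Some $w_i$ is not terminating.}
\medskip

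{\bf Proof of Claim 2.}
Suppose otherwise. Then some $\theta_A$ maps the ring $R=F[y,w_1,\dots,w_N]$ into $R_1[T]$, where $R_1$ is a finitely generated $F$-subalgebra of $K_s$. Factoring out a maximal ideal of $R_1$, we obtain an $F$-algebra homomorphism $R\to F_1[T]$, with $F_1$ finite over $F$.

This homomorphism takes $y$ to a polynomial $y_0+A(T)$, which is not constant. As $R$ is a domain of transcendence degree $1$ over $F$, the homomorphism is injective. But the field of fractions of $R$ contains $K^\rho$, and so $K$ embeds in $F_1^{1/\rho}(T^{1/\rho})$. Thus $X$ is uniruled, contrary to Hypothesis 1. \hfill$\Box$
\medskip

From now on let $i$ be least such that $w=w_i$ is not terminating. Note that $i\ge1$, since $w_0=1$.
\medskip

{\bf Claim 3:} {\sl There is some $A\in\cA$ of degree at most $d$ such that $\theta_A(f)$ is a polynomial of degree at most $a$ for every $f\in W_{i-1}$.}
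\medskip

{\bf Proof of Claim 3.}
Choose $B\in\cA$ with $\theta_B(W_{i-1})\subset K_s[T]$. Let $E$ be the subfield of $\Omega(T)$ generated over $\Omega(B(T))$ by $\theta_B(W_{i-1})$. Since $\theta_B$ maps $F(y)$ into $\Omega(B(T))$ and $[K_s:F(y)]\le d$, we have $[E:\Omega(B(T))]\le d$.

The extension $\Omega(T)/\Omega(B(T))$ is Galois. Its group consists of the translations by the roots of $B$, and these roots lie in $k$. Hence $E=\Omega(B_1(T))$, where $B_1\in\cA$ has as its roots the subgroup corresponding to $E$. Also $B=A\circ B_1$ for some $A\in\cA$, of degree $[E:\Omega(B(T))]\le d$.

For $f\in W_{i-1}$, the polynomial $\theta_B(f)=\theta_A(f)(B_1(T))$ lies in $E$, and so is a polynomial in $B_1(T)$. Therefore $\theta_A(f)$ is a polynomial.

Finally, for every $j$ the series $\theta_A(w_j)$ is a root of
\begin{equation}\label{e:root}
\Psi_j(x,\,y+A(T),\,Y)\in\Omega[T,Y],
\end{equation}
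which is non-zero and has degree at most $a$ in $T$ and at most $d$ in $Y$. A root of this that lies in $\Omega[T]$ has degree at most $a$. \hfill$\Box$
\medskip

Fix $A$ as in Claim 3, and write $\varphi=\theta_A(w)=\sum_jc_jT^j$. For $g\in P$ we have $gw-w\in W_{i-1}$. So Claim 3 shows that $c_j$ is $P$-invariant for every $j>a$.
\medskip

{\bf Claim 4:} {\sl There is some $j$ with $a<j\le 3d^{\,5}$ for which $c_j\notin k$.}
\medskip

{\bf Proof of Claim 4.}
Suppose that $c_j\in k$ for all $j$ in this range. We first show that $c_j\in k$ for all $j>a$.

Let $\sigma$ be any automorphism of $\Omega$ over $k$. Write $\varphi-\varphi^\sigma=\pi+\xi$, where $\pi\in\Omega[T]$ has degree at most $a$, and $\xi$ vanishes at $T=0$ to order greater than $3d^{\,5}$. By \eqref{e:root}, the function field $M=\Omega(T,\varphi,\varphi^\sigma)$ has degree at most $d^2$ over $\Omega(T)$. Each of $\varphi$ and $\varphi^\sigma$ has at most $ad$ poles in $M$, counted with multiplicity, and $\pi$ has at most $ad^2$. So $\xi$ has at most $3ad^2=3d^{\,5}$ poles.

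The inclusion $M\subset\Omega((T))$ gives a place of $M$ at which $\xi$ has a zero of larger order than this. Hence $\xi=0$. Thus for $j>a$ the element $c_j$ is fixed by every $\sigma$, and so lies in $k$.

Now \eqref{e:iter} gives
\[ \binom{m}{j}c_m=D^A_{m-j}(c_j)=0\qquad\text{whenever } a<j<m. \]
If $m>2a$ is not a power of $p$, then $\binom mj$ is non-zero mod $p$ for some $j$ with $m/2\le j<m$, and therefore $c_m=0$. It follows that $\varphi$ is the sum of a polynomial and an additive series $\lambda\in k[[T]]$.

The series $\lambda$ is algebraic over $\Omega(T)$, and hence over $k(T)$, since its coefficients lie in $k$. By Lemma~\ref{l:additive}(a) there is some $A_1\in\cA$ for which $\lambda\circ A_1$ is a polynomial. But then $\theta_{A\circ A_1}(w)=\varphi(A_1(T))$ is a polynomial, so $w$ is terminating, a contradiction. \hfill$\Box$
\medskip

The function $u=c_j$ given by Claim 4 is non-constant and $P$-invariant. By Claim 1 it is a quotient of two forms of degree at most $6d^{\,8}$.
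\end{proof}

\begin{prop}\label{p:wild}
Define $e_0=0$ and $e_n=12(e_{n-1}+1)$ for $n\ge 1$. Then $|P|\le d^{\,e_n}$.
\end{prop}

\begin{proof}
We use induction on $n$, over all algebraically closed fields of characteristic $p$ at once. Let $u=\phi_1/\phi_2$ be as in Proposition~\ref{p:invariant}, and let $U$ be a dense $P$-invariant open subset of $X$ on which $\phi_2$ does not vanish.

Let $k'$ be an algebraic closure of a rational function field $k(t)$, and consider the fibre $u=t$ of $U$ over $k'$. The closures of its irreducible components have dimension $n-1$, and are components of the section of $X_{k'}$ by the hypersurface $\phi_1=t\phi_2$. So the sum of their degrees is at most $6d^{\,9}\le d^{12}$. They are permuted by $P$. Hence one of them, say $X_1$, has degree at most $d^{12}$ and is preserved by a subgroup $P_1$ of index at most $d^{12}$ in $P$.

The generic fibre of $u$ has function field $K$, and every component of the geometric generic fibre dominates it. Thus $K$ embeds in $k'(X_1)$, compatibly with the action of $P_1$. In particular $P_1$ acts faithfully on $X_1$. If $n=1$, then $X_1$ is a point and $P_1$ is trivial.

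If $n>1$, then $X_1$ is not uniruled over $k'$. For otherwise $K\subset k'(X_1)\subset E(T)$, where $E$ has transcendence degree $n-2$ over $k'$ and hence $n-1$ over $k$, contrary to Hypothesis 1. The inductive hypothesis, applied to $X_1$ in its linear span, now gives $|P_1|\le d^{\,12e_{n-1}}$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:main}}]
A nilpotent subgroup of $G$ is the direct product of a $p$-group and a nilpotent group of order prime to $p$. By Propositions~\ref{p:tame} and~\ref{p:wild}, its order is at most
\[ b=(d+n)^{n+1}d^{\,n^2+n+1+e_n}. \]
Lemma~\ref{l:exp} and (D1) give $\exp(\wt G)\le (d+n)b^{c_0}$. Then Propositions~\ref{p:div} and~\ref{p:wild} give
\[ |G|=|G|_p\,|G|_{p'}\ \le\ d^{\,e_n+1}(d+n)^n\,b^{\,nc_0}. \]
As $d\ge 2$, the right-hand side is at most $d^{\,c(n)}$ for some $c(n)$ depending only on $n$.
\end{proof}

\section{Constructions, and proofs of Theorem \ref{t:examples} and Corollary \ref{c:main}}\label{s:constructions}

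We now drop Hypothesis 1. Let $q\ge4$ be a power of $p$, let $m\ge2$, and put $r=q^{m-1}$. Our surfaces come from the equation
\begin{equation}\label{e:curve}
tx^q+y^q=t^rx+y .
\end{equation}
This is additive in $(x,y)$. So its solutions in any field containing $k(t)$ form an elementary abelian $p$-group, which acts on the affine curve \eqref{e:curve} by translations.

\begin{lem}\label{l:points}
Equation \eqref{e:curve} has at least $q^{2^m}$ solutions with $x,y\in k[t]$, and these include a subgroup of order exactly $q^{2^m}$.
\end{lem}

\begin{proof}
For a subset $I$ of $\{0,1,\dots,m-1\}$, put $\nu(I)=\sum_{i\in I}q^i$, and let $I-1$ be the set obtained by subtracting $1$ from each element mod $m$. Then
\[ \nu(I-1)=\begin{cases} \nu(I)/q & \text{if } 0\notin I,\\ r+(\nu(I)-1)/q & \text{if } 0\in I.\end{cases} \]

Consider the families $(\gamma_I)$ of elements of $k$ such that $\gamma_{I-1}^{\,q}=\gamma_I$ for all $I$. An orbit of length $j$ under $I\mapsto I-1$ allows $q^j$ choices. So these families form an additive group of order $q^{2^m}$. For each of them put
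\[ x=\sum_{I\ni 0}\gamma_{I-1}\,t^{(\nu(I)-1)/q}\qquad\text{and}\qquad y=\sum_{I\not\ni 0}\gamma_{I-1}\,t^{\nu(I)/q}. \]
Then
\[ tx^q+y^q=\sum_I\gamma_I\,t^{\nu(I)}=\sum_I\gamma_{I-1}\,t^{\nu(I-1)}=t^rx+y . \]
The map $(\gamma_I)\mapsto(x,y)$ is additive. It is also injective, because the numbers $\nu(I)$ are distinct.
\end{proof}

Now choose a smooth curve $B$ of genus $2$ over $k$, and a separable function $t$ of degree $2$ on $B$. Let $L=k(B)$, and let $C\subset\PP^2_L$ be the projective closure of \eqref{e:curve}, with equation
\[ tx^q+y^q=(t^rx+y)z^{q-1}. \]

\begin{lem}\label{l:regular}
The curve $C$ is regular and integral, and has arithmetic genus $(q-1)(q-2)/2\ge 3$. It becomes rational over $L(t^{1/q})$.
\end{lem}

\begin{proof}
The affine part is smooth, since the derivative of \eqref{e:curve} with respect to $y$ never vanishes. The part with $z=0$ lies in the chart $x=1$, where it is given by $y^q+t=0$. This polynomial is irreducible over $L$, because $t$ is not a $p$-th power in $L$. So there is one closed point at infinity, and its maximal ideal is generated by $z$.

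Thus $C$ is regular. As a plane curve of degree $q$ it is connected, hence integral, and has the stated genus.

Finally, put $v=t^{1/q}x+y$. Then \eqref{e:curve} becomes $v^q-v=(t^r-t^{1/q})x$, which expresses $x$ and $y$ in terms of $v$.
\end{proof}

Let $S$ be a surface with function field $L(C)$ that contains no $(-1)$-curves. Since $B$ is not rational, the rational map $S\dashrightarrow B$ is a morphism. Its generic fibre is regular and projective, and so is isomorphic to $C$. By Lemma~\ref{l:regular}, the surface $S$ is uniruled.

\begin{lem}\label{l:gentype}
The surface $S$ is of general type, and $K_S^2\le 8q^2r$.
\end{lem}

\begin{proof}
Let $f$ be the numerical class of a fibre of $S\to B$. By Lemma~\ref{l:regular} and adjunction, $K_S\cdot f>0$. In particular $K_S$ is not numerically trivial, and clearly $S\not\cong\PP^2$.

Suppose that $S$ is not of general type. Then by the classification of surfaces \cite{bad}, it is ruled, elliptic or quasi-elliptic. So it contains an irreducible curve $D$ of geometric genus at most $1$, with $D^2=0$ and $K_S\cdot D\le 0$. Such a curve cannot dominate $B$, so $D\cdot f=0$. As $D^2=f^2=0$, the Hodge index theorem shows that $D$ is numerically a positive multiple of $f$. Then $K_S\cdot D>0$, a contradiction.

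For the inequality, write $t=t_1/t_0$, where $t_0$ and $t_1$ are sections without common zeros of a line bundle of degree $2$ on $B$. Let $Z$ be the divisor in $B\times\PP^2$ given by
\[ t_0^{\,r-1}(t_1x^q+t_0y^q)=(t_1^{\,r}x+t_0^{\,r}y)z^{q-1}. \]
This equation does not vanish identically over any point of $B$, and the generic fibre of $Z$ is $C$. Hence $Z$ is integral and birational to $S$.

Let $\eta$ and $H$ be the pull-backs to $B\times\PP^2$ of the classes of a point of $B$ and a line in $\PP^2$. Then $Z$ has numerical class $2r\eta+qH$. By adjunction, $\omega_Z$ is the restriction of an ample bundle of class $(2r+2)\eta+(q-3)H$. Therefore
\[ \omega_Z^2=2q(q-3)(2r+2)+2r(q-3)^2\ \le\ (6r+4)q^2\ \le\ 8q^2r. \]

Let $\varpi\colon Z'\to Z$ be the normalisation. Then $K_{Z'}$ is obtained from $\varpi^*\omega_Z$ by subtracting the conductor, which is effective. Every pluricanonical form on $S$ is regular on the smooth locus of $Z'$. So $h^0(S,jK_S)\le h^0(Z',\varpi^*\omega_Z^{\otimes j})$ for all $j\ge1$. Dividing by $j^2/2$ and letting $j\to\infty$ gives $K_S^2\le\omega_Z^2$.
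\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:examples}}]
By Lemma~\ref{l:gentype}, the uniruled surface $S$ is a minimal surface of general type with $K_S^2\le 8q^{m+1}$. Translations by the solutions in Lemma~\ref{l:points} form an elementary abelian group of $q^{2^m}$ automorphisms of the field $L(C)=k(S)$. These are birational self-maps of $S$, and hence automorphisms of $S$.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{c:main}}]
Let $S$ be any minimal surface of general type. By a theorem of Ekedahl \cite{eke}, the system $|5K_S|$ defines a birational morphism from $S$ onto a variety $X\subset\PP^N$, which has degree $d=25K_S^2$. Then $\Aut(S)\cong\Lin(X)$, and so part (a) follows from Theorem~\ref{t:main}.

For the upper bound in (b), regard $\Lin(X)$ as a finite subset of the projective space of $(N+1)\times(N+1)$ matrices. Among the invertible matrices $g$, it is defined by the equations $\phi(gv)=0$, where $v$ represents a point of $X$ and $\phi$ is a form of degree at most $d$ that vanishes on $X$. Facts (D1) and (D3) do not depend on Hypothesis 1, and give
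\[ |\Lin(X)|\le d^{\,(N+1)^2}\le d^{\,(d+2)^2}. \]

For the lower bound, take the largest $m$ with $8q^{m+1}\le x$. Then $m\ge2$ and $q^m>x/(8q^2)$, so $2^m=(q^m)^\alpha>\frac14(x/8)^\alpha$. Now apply Theorem~\ref{t:examples}.
\end{proof}

\section{Remarks on what remains open}\label{s:rem}

We have made no attempt to find the best exponent in Corollary~\ref{c:main}(a), and the one given by our proof is very large. It cannot be less than $4$. Indeed, let $S$ be the product of two copies of the Hermitian curve of genus $q(q-1)/2$. Then $S$ is not uniruled, $K_S^2$ is asymptotic to $2q^4$, and $|\Aut(S)|$ is at least a constant multiple of $q^{16}$.

Corollary~\ref{c:main}(b) places $\log a_k(x)$ between two positive powers of $x$, but does not determine the correct power. In particular we do not know whether $|\Aut(S)|$ can be as large as $e^{cK_S^2}$ for a fixed $c>0$ and arbitrarily large $K_S^2$.

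Finally, the large groups in Theorem~\ref{t:examples} act by translations on the fibres of a fibration by singular rational curves. It would be interesting to know whether this is the only way in which a polynomial bound can fail, that is, whether $\Aut(S)$ always has a subgroup of polynomially bounded index that is either trivial or of this kind. Such a subgroup would play the part of the normal $r$-subgroup in the classification of \cite{cgs}.

\begin{thebibliography}{MDLM78}

\bibitem[AV96]{av} D.~Abramovich and J.F.~Voloch, \emph{Lang's conjectures, fibered powers, and uniformity}, New York J. Math. {\bf 2} (1996), 20--34.

\bibitem[B\u{a}d01]{bad} L.~B\u{a}descu, \emph{Algebraic surfaces}, Universitext, Springer-Verlag, New York, 2001.

\bibitem[Bal93]{bal} E.~Ballico, \emph{On the automorphisms of surfaces of general type in positive characteristic}, Atti Accad. Naz. Lincei Rend. Lincei (9) Mat. Appl. {\bf 4} (1993), 121--129.

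\bibitem[BC13]{bc} H.~Borges and R.~Concei\c{c}\~ao, \emph{On the characterization of minimal value set polynomials}, J. Number Theory {\bf 133} (2013), 2021--2035.

\bibitem[CG\v{S}25]{cgs} M.~Conder, N.~Gill and J.~\v{S}ir\'a\v{n}, \emph{Non-orientable regular maps with negative prime-power Euler characteristic}, arXiv:2507.03667 (2025).

\bibitem[Cor91]{corti} A.~Corti, \emph{Polynomial bounds for the number of automorphisms of a surface of general type}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 24} (1991), 113--137.

\bibitem[Eke88]{eke} T.~Ekedahl, \emph{Canonical models of surfaces of general type in positive characteristic}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 67} (1988), 97--144.

\bibitem[Ful98]{ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer-Verlag, Berlin, 1998.

\bibitem[HMX13]{hmx} C.D.~Hacon, J.~McKernan and C.~Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. (2) {\bf 177} (2013), 1077--1111.

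\bibitem[HS90]{hs} A.T.~Huckleberry and M.~Sauer, \emph{On the order of the automorphism group of a surface of general type}, Math. Z. {\bf 205} (1990), 321--329.

\bibitem[KL90]{kl} P.~Kleidman and M.~Liebeck, \emph{The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Ser., vol.~129, Cambridge University Press, 1990.

\bibitem[MW93]{mw} O.~Manz and T.R.~Wolf, \emph{Representations of solvable groups}, London Math. Soc. Lecture Note Ser., vol.~185, Cambridge University Press, 1993.

\bibitem[MDLM78]{mdlm} M.~Martin-Deschamps and R.~Lewin-M\'en\'egaux, \emph{Applications rationnelles s\'eparables dominantes sur une vari\'et\'e de type g\'en\'eral}, Bull. Soc. Math. France {\bf 106} (1978), 279--287.

\bibitem[Sti73]{sti} H.~Stichtenoth, \emph{\"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik. I}, Arch. Math. {\bf 24} (1973), 527--544.

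\bibitem[Sza96]{szabo} E.~Szab\'o, \emph{Bounding automorphism groups}, Math. Ann. {\bf 304} (1996), 801--811.

\bibitem[Xia95]{xiao} G.~Xiao, \emph{Bound of automorphisms of surfaces of general type. I}, Ann. of Math. (2) {\bf 139} (1994), 51--77; \emph{II}, J. Algebraic Geom. {\bf 4} (1995), 701--793.

\bibitem[Zho26a]{zh1} X.~Zhong, \emph{Bound of automorphisms of fibred surfaces in positive characteristic}, arXiv:2609.21485 (2026).

\bibitem[Zho26b]{zh2} X.~Zhong, \emph{Bounds on automorphism groups of surfaces of general type with negative $c_2$}, arXiv:2609.21505 (2026).

\end{thebibliography}

\end{document}
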